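\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\K}{\mathbb K}

\begin{document}
\numberwithin{equation}{section}

\title[On the quaternionic and octonionic zero mass problem]{On the zero mass problem for the quaternionic and octonionic Monge--Amp\`ere operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zero mass problem of Guedj and Rashkovskii asks whether the Monge--Amp\`ere measure of a plurisubharmonic function can have an atom at an isolated singularity with vanishing Lelong number. We settle its quaternionic and octonionic versions by showing that such atoms occur. On $\mathbb H^n$ for every $n\geq2$, and on $\mathbb O^2$, we give a fundamental solution of the Monge--Amp\`ere operator with zero Lelong number. Up to sign, it is a negative power of an explicit quartic polynomial built from a Hopf map. We then show that an arbitrarily large atom can be produced by a function bounded below by the logarithm of the modulus of a fixed quadratic polynomial. This second construction uses the fundamental solution of a sub-Laplacian on the zero set of the polynomial. Finally, we prove that the Lelong number does control the atom if the pole has the scale invariant order of growth, in particular if the function is constant on the fibres of the Hopf fibration.
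\end{abstract}
\maketitle

\section{Introduction}
A large part of pluripotential theory has been carried over to the quaternions and the octonions. Alesker introduced plurisubharmonic functions and the Monge--Amp\`ere operator on $\mathbb H^n$ \cite{A1} and on $\mathbb O^2$ \cite{A3}. The quaternionic Dirichlet problem was solved by Alesker \cite{A2} for continuous densities and by Sroka \cite{Sr} for densities in $L^p$, $p>2$. Wan and Wang \cite{WW} defined quaternionic Lelong numbers and proved a Lelong--Jensen formula. Harvey and Lawson \cite{HL1,HL2} studied densities and tangents at singular points for a class of potential theories which contains these two. For the corresponding Calabi problems see \cite{AG,AV,DS,GTV}.

The two basic invariants of an isolated plurisubharmonic singularity in $\mathbb C^n$ are the Lelong number $\nu$ and the residual mass $\tau$, i.e. the atom of the Monge--Amp\`ere measure at the singular point. With the usual normalization, $\tau\geq\nu^n$ \cite{De}. The \emph{zero mass problem} of Guedj and Rashkovskii (cf. \cite{DGZ,R2}) asks whether
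\begin{equation}\label{zm}
\nu=0\quad\Longrightarrow\quad\tau=0 .
\end{equation}
This implication is true for functions bounded below by a multiple of $\log|z|$, by Demailly's comparison theorem \cite{De}. It was proved for toric functions by Rashkovskii \cite{R1}, and for circular ones by Li \cite{Li} and He--Li--Xu \cite{HLX}. We understand that Li and Xia have announced a counterexample in the general complex case; we make no use of it. The same question can be asked for Alesker's operators, and to our knowledge it has not been decided for either of them. Here the scale invariant singularity is a negative power instead of a logarithm, so the complex results do not apply.

To state our answer, let $\K$ be $\mathbb H$ or $\mathbb O$, with standard basis $e_0=1,e_1,\dots,e_{d-1}$, and put
\[
d=\dim_{\mathbb R}\K,\qquad \kappa=d-2 .
\]
Unless stated otherwise, $\K^n$ means $\mathbb H^n$ with $n\geq2$, or $\mathbb O^2$. Its points are written $x=(x_1,\dots,x_n)$ with $x_j=\sum_ax_j^ae_a$. An upper semicontinuous function is \emph{plurisubharmonic} (PSH) if it is subharmonic on every affine right $\K$-line. The \emph{Hessian} of a real $C^2$ function is the Hermitian matrix
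\begin{equation}\label{hess}
H(u)=(u_{\bar ij}),\qquad u_{\bar ij}=\sum_{a,b=0}^{d-1}e_a\bar e_b\,\frac{\partial^2u}{\partial x_i^a\partial x_j^b},
\end{equation}
and the \emph{Monge--Amp\`ere operator} is $\MA(u)=\det H(u)\,{\rm d}V$.

We say that a PSH function $u$ defined near $0$ has an \emph{isolated pole} if $u(0)=-\infty$ and $u$ is finite and continuous elsewhere. Then $\MA(u)$ is a well defined measure (Lemma \ref{basic}). The \emph{residual mass} and the \emph{Lelong number} of $u$ are
\begin{equation}\label{inv}
\tau(u):=\MA(u)(\{0\}),\qquad \nu(u):=\lim_{s\to0}\frac{s^\kappa}{|B_s|}\int_{B_s}(-u)\,{\rm d}V,
\end{equation}
where $B_s$ is the ball of radius $s$ centered at $0$. Both are positive for the standard fundamental solution $-|x|^{-\kappa}$.

Write $\K$ as the Cayley--Dickson double of $\mathbb F$, where $\mathbb F=\mathbb C$ if $\K=\mathbb H$ and $\mathbb F=\mathbb H$ if $\K=\mathbb O$. For $(a,b)\in\mathbb F\oplus\mathbb F=\K$, put $(a,b)^*=(\bar a,b)$. Define
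\begin{equation}\label{mu}
\mu(x):=\frac12\left(x_2+x_2^*\right)-x_1^*x_1 .
\end{equation}

\begin{thm}\label{main}
The function
\begin{equation}\label{ex}
u(x)=-\left(|\mu(x)|^2+|x_2|^4+\dots+|x_n|^4\right)^{-\kappa/4}
\end{equation}
is PSH on $\K^n$ and real analytic on $\K^n\setminus\{0\}$. It satisfies
\[
\MA(u)=c\,\delta_0\quad\text{with } c>0,\qquad\qquad \nu(u)=0 .
\]
In particular, {\rm(\ref{zm})} is false on $\mathbb H^n$ for every $n\geq2$, and on $\mathbb O^2$.
\end{thm}

This function has polynomial growth: $u\geq-C|x|^{-2\kappa}$ near $0$. It also shows that a solution of the homogeneous equation with one pole is not determined by its boundary values and its Lelong number.

\begin{cor}\label{green}
There is a bounded open set $\Omega\ni0$ in $\K^n$ with infinitely many PSH functions which are real analytic on $\overline\Omega\setminus\{0\}$, solve $\det H=0$ there, vanish on $\partial\Omega$, and have zero Lelong number at $0$.
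\end{cor}

On the first coordinate line the function (\ref{ex}) equals $-|x_1|^{-\kappa}$. One might therefore try to repair (\ref{zm}) by requiring the Lelong number to vanish on every line, or by requiring $u\in L^p$ for large $p$. The next theorem shows that neither is enough. Let $\mathbb C={\rm span}(e_0,e_1)\subset\K$. For $y\in\K$, write $y=y'+y''$ with $y'\in\mathbb C$ and $y''\in\mathbb C^\perp$, and define
\begin{equation}\label{f}
f(x):=x_2'-\frac12(x_1')^2\in\mathbb C .
\end{equation}

\begin{thm}\label{log}
For every $M>0$, there is a PSH function $u$ near $0\in\K^2$ with an isolated pole such that
\[
u\geq\log|f|,\qquad\qquad\tau(u)=M .
\]
In particular, $e^{-\alpha u}$ is integrable near $0$ for every $0<\alpha<2$, $\nu(u)=0$, and the restriction of $u$ to each line through $0$ has zero Lelong number. On $\mathbb H^n$, $n\geq3$, there is a PSH function with an isolated pole such that $u\geq\log|f|$ and $\tau(u)\geq M$.
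\end{thm}

The positive results recalled above do have the following counterpart.

\begin{thm}\label{pos}
Let $u$ be a PSH function near $0\in\K^n$ with an isolated pole. If $\lambda:=\limsup_{x\to0}|x|^\kappa|u(x)|$ is finite, then
\[
\tau(u)\leq C\lambda^{n-1}\nu(u),
\]
where $C$ depends only on $n$ and $d$. The number $\lambda$ is finite whenever the restriction of $u$ to each line through $0$ is radial.
\end{thm}

Thus (\ref{zm}) holds in the class $u\geq-C|x|^{-\gamma}$ for $\gamma=\kappa$ and fails for $\gamma=2\kappa$. We do not know what happens between these two exponents.

Both constructions rest on maps, here $\mu$ and $f$, whose restriction to every line is a harmonic morphism (cf. \cite{BW}). Their zero sets are curved, and carry sub-Laplacians whose fundamental solutions are more singular than $|x|^{-\kappa}$. The residual mass is the flux of such a fundamental solution. It passes through a neighborhood of the zero set which is too thin to contribute to the Lelong number.

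Section 2 collects what we need about the Hessian, the Monge--Amp\`ere measure and the Lelong number. Theorem \ref{main} and Corollary \ref{green} are proved in Section 3. In Section 4, we express the Hessian through vector fields tangent to the level sets of $f$ and prove Theorem \ref{log}. Section 5 contains the proof of Theorem \ref{pos}.

\section{Preliminaries}
\subsection{Lines and the Hessian}
The product on $\K=\mathbb F\oplus\mathbb F$ is
\begin{equation}\label{cd}
(a,b)(p,q)=(ap-\bar qb,\ qa+b\bar p).
\end{equation}
For the scalar product $\langle y,z\rangle={\rm Re}(y\bar z)$, we have
\begin{equation}\label{norm}
|yz|=|y||z|,\qquad \langle yz,w\rangle=\langle y,w\bar z\rangle=\langle z,\bar yw\rangle .
\end{equation}
The affine lines of $\K^2$ are the sets $\{(y,my+c):y\in\K\}$ and $\{(c,y):y\in\K\}$, where $m,c\in\K$ (cf. \cite{AG}). By (\ref{norm}), the Laplacian of $y\mapsto u(y,my+c)$ is
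\begin{equation}\label{line}
\Delta^{(m)}u=\Delta_1u+2\langle m,u_{\bar21}\rangle+|m|^2\Delta_2u,
\end{equation}
where $\Delta_j$ is the Laplacian in $x_j$. For $n=2$, the determinant is
\begin{equation}\label{det}
\det H(u)=\Delta_1u\,\Delta_2u-|u_{\bar21}|^2 .
\end{equation}
On $\mathbb H^n$ it is the Moore determinant, which vanishes on singular Hermitian matrices. A $C^2$ function is PSH if and only if $H(u)\geq0$, and is harmonic on all lines if and only if $H(u)=0$ \cite{A1,A3}.

For $\xi\in\K^n$, let $\sigma(\xi)=(\xi_i\bar\xi_j)$. This is the symbol of $H$. It is a nonnegative matrix, and
\begin{equation}\label{rank}
\det\left(\sigma(\xi^{(1)})+\dots+\sigma(\xi^{(n-1)})\right)=0
\end{equation}
for any $\xi^{(1)},\dots,\xi^{(n-1)}\in\K^n$. Indeed, over $\mathbb H$ the matrix is singular, and over $\mathbb O$ the identity reads $|\xi_1|^2|\xi_2|^2=|\xi_2\bar\xi_1|^2$.

\subsection{The Monge--Amp\`ere measure}
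For smooth functions, denote by $D(v_1,\dots,v_n)$ the mixed determinant of their Hessians times ${\rm d}V$, so that $\MA(v)=D(v,\dots,v)$.

\begin{prop}[Alesker \cite{A1,A3}]\label{al}
The form $D$ extends to continuous PSH functions on an open set $\Omega\subset\K^n$. The extension takes values in nonnegative measures. It is local, symmetric, additive in each argument, and weakly continuous under locally uniform convergence. For $\chi\in C_c^\infty(\Omega)$,
\begin{equation}\label{ibp}
\int\chi\,D(v_1,\dots,v_n)=\int v_1\,D(\chi,v_2,\dots,v_n).
\end{equation}
\end{prop}

On the right hand side of (\ref{ibp}), $\chi$ is regarded as a difference of two smooth convex functions. The measure $D(\chi,v_2,\dots,v_n)$ is supported in ${\rm supp}\,{\rm d}\chi$, and
\begin{equation}\label{dom}
|D(\chi,v_2,\dots,v_n)|\leq C\|\chi\|_{C^2}\,D(|x|^2,v_2,\dots,v_n).
\end{equation}
For any function $u$, we write $u_j=\max(u,-j)$.

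\begin{lem}\label{basic}
Let $u$ be PSH on $\Omega$ with an isolated pole.
\\
{\rm(1)} The measures $\MA(u_j)$ converge weakly to a measure $\MA(u)$. If $\chi\in C_c^\infty(\Omega)$ is constant near $0$, then
\begin{equation}\label{flux}
\int\chi\,\MA(u)=\int u\,D(\chi,u,\dots,u).
\end{equation}
{\rm(2)} If $v$ is a continuous PSH function on $\Omega$ which equals $u$ outside a compact set $E\ni0$, then $\MA(u)(E)=\MA(v)(E)$.
\\
{\rm(3)} If $c\in\mathbb R$ and $E=\{u\leq c\}$ is compact, then $\MA(u)(E)>0$.
\end{lem}
\begin{proof}
(1) Since $u(x)\to-\infty$ as $x\to0$, each $u_j$ is continuous. If $\chi$ is constant near $0$, then by (\ref{ibp}) the integral $\int\chi\,\MA(u_j)$ equals the right hand side of (\ref{flux}) for all large $j$. So the masses are locally bounded. The convergence follows, since such $\chi$ are dense in $C_c(\Omega)$.

(2) Take $\chi=1$ near $E$. Then $\int\chi\,\MA(u)=\int\chi\,\MA(v)$ by (\ref{ibp}) and (\ref{flux}), and the two measures agree outside $E$.

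(3) Let $\beta=c-1+\varepsilon|x|^2$, with $\varepsilon>0$ so small that $\beta<c$ on $E$. Let $v=\max(u,\beta)$ on $E$ and $v=u$ elsewhere. Then $v$ is continuous and PSH, and $v=\beta$ near $0$. Since $\det H(\beta)>0$, the claim follows from (2).
\end{proof}

\subsection{Dilations and the Lelong number}
Put $u^s(x)=s^\kappa u(sx)$ for $s>0$. Since $\kappa+2=d$, we have
\begin{equation}\label{scale}
\MA(u^s)(E)=\MA(u)(sE),\qquad \tau(u^s)=\tau(u).
\end{equation}
The mean of $u$ over $\partial B_s$ is an average of its spherical means on the lines through $0$. Hence it is a convex increasing function of $-s^{-\kappa}$, and the limit in (\ref{inv}) exists and is finite. Up to a dimensional constant, $\nu(u)$ is the density $\lim_{s\to0}s^{d-dn}\int_{B_s}\Delta u$, as in \cite{HL1,WW}. Since $u<0$ near $0$, we also have
\begin{equation}\label{L1}
|B_1|\,\nu(u)=\lim_{s\to0}\|u^s\|_{L^1(B_1)} .
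\end{equation}
The Lelong number of the restriction of $u$ to a line is defined by (\ref{inv}) with $n=1$.

\section{A fundamental solution with vanishing Lelong number}
\subsection{A pluriharmonic function associated to the Hopf map}
By (\ref{cd}),
\[
\big((a,b)(p,q)\big)^*=(\bar p\bar a-\bar bq,\ qa+b\bar p)=(\bar p,q)(\bar a,b).
\]
So $*$ is an isometric involution with $(yz)^*=z^*y^*$. Its fixed space $S=\mathbb R\oplus\mathbb F$ has dimension $d/2+1$, and $Py=\frac12(y+y^*)$ is the orthogonal projection onto $S$. The quadratic map $Q(y)=y^*y$ takes values in $S$, and $|Q(y)|=|y|^2$. It is the Hopf map $\mathbb R^4\to\mathbb R^3$ or $\mathbb R^8\to\mathbb R^5$. In this notation,
\[
\mu(x)=Px_2-Q(x_1)\in S .
\]
It is classical that $Q$ is a harmonic morphism \cite{BW}. The next proof shows that $\mu$ is one on every line.

\begin{lem}\label{ph}
The function $|\mu|^{-\kappa/2}$ satisfies $H(|\mu|^{-\kappa/2})=0$ on $\{\mu\neq0\}$.
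\end{lem}
\begin{proof}
Since $\mu$ depends only on $x_1,x_2$, we may assume $n=2$. Consider its restriction $g(y)=P(my+c)-Q(y)$ to a line of the first kind. The differential of $Q$ at $y$ sends $v$ to $y^*v+v^*y=2P(y^*v)$. Hence
\begin{equation}\label{dg}
{\rm d}g_y(v)=P\big((m-2y^*)v\big).
\end{equation}
By (\ref{norm}), left multiplication by $m-2y^*$ is $|m-2y^*|$ times an isometry. So the components of $g$ in an orthonormal basis of $S$ satisfy
\[
\langle\nabla g_\alpha,\nabla g_\beta\rangle=|m-2y^*|^2\delta_{\alpha\beta}.
\]
Moreover, $\Delta g=-2\sum_ae_a^*e_a=0$. Indeed, $e_a^*e_a=-1$ for the $d/2$ imaginary basis elements in $S$, and $e_a^*e_a=1$ for the other $d/2$ basis elements. The chain rule now gives
\[
\Delta(\varphi\circ g)=|m-2y^*|^2\,(\Delta_S\varphi)\circ g
\]
for any $C^2$ function $\varphi$ on an open subset of $S$. Since $2-\dim S=-\kappa/2$, the function $\varphi(z)=|z|^{-\kappa/2}$ is harmonic on $S\setminus\{0\}$. Therefore $|\mu|^{-\kappa/2}$ is harmonic on this line. On a line $\{(c,y)\}$, the map $\mu$ is $Py-Q(c)$, and the conclusion is immediate.
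\end{proof}

\subsection{The Monge--Amp\`ere measure and the Lelong number of the example}\

\vskip 2mm
\noindent{\it Proof of Theorem \ref{main}.}
Since $|\mu|\geq|x_1|^2-|x_2|$, the polynomial in (\ref{ex}) vanishes only at $0$ and tends to $+\infty$ at infinity. So $u$ is real analytic on $\K^n\setminus\{0\}$, tends to $-\infty$ at $0$, and tends to $0$ at infinity.

On the dense open set where $\mu,x_2,\dots,x_n$ are all nonzero, put
\[
h_1=|\mu|^{-\kappa/2},\qquad h_k=|x_k|^{-\kappa},\quad k=2,\dots,n .
\]
Then $H(h_1)=0$ by Lemma \ref{ph}. For $k\geq2$ we have $H(h_k)=0$, because $h_k$ is a harmonic function of $x_k$ alone. Moreover,
\[
u=-\Phi(h_1,\dots,h_n),\qquad \Phi(h)=\Big(\sum_kh_k^{-4/\kappa}\Big)^{-\kappa/4}.
\]
The function $\Phi$ is a multiple of a power mean with negative exponent, so it is concave on the positive orthant. It is homogeneous of degree $1$, so its matrix of second derivatives is singular. Thus at each point there are real vectors $c^{(1)},\dots,c^{(n-1)}$ with $-\Phi_{kl}=\sum_ic_k^{(i)}c_l^{(i)}$. By the chain rule,
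\[
H(u)=\sum_{i=1}^{n-1}\sigma(\xi^{(i)}),\qquad \xi^{(i)}=\sum_kc_k^{(i)}\nabla h_k\in\K^n .
\]
Hence $H(u)\geq0$, and $\det H(u)=0$ by (\ref{rank}). By continuity, both hold on all of $\K^n\setminus\{0\}$.

It follows that $u$ is PSH on $\K^n$ with an isolated pole, and that $\MA(u)=c\,\delta_0$ for some $c\geq0$. The set $\{u\leq-1\}$ is compact, so $c>0$ by Lemma \ref{basic} (3).

It remains to compute $\nu(u)$. Since $\kappa/2<\dim S$, we have
\[
\int_{\{y\in\K:\,|y|<s\}}|Py-z|^{-\kappa/2}\,{\rm d}y\leq Cs^{d-\kappa/2}
\]
uniformly in $z\in S$. Using $0<-u\leq|\mu|^{-\kappa/2}$ and integrating first in $x_2$, we get
\[
\frac{s^\kappa}{|B_s|}\int_{B_s}(-u)\,{\rm d}V\leq Cs^{\kappa/2}.
\]
Thus $\nu(u)=0$.\qed

\vskip 2mm
\noindent{\it Proof of Corollary \ref{green}.}
Take $\Omega=\{u<-1\}$ and the functions $t(u+1)$, $t>0$, with $u$ given by (\ref{ex}).\qed

\begin{rem}
{\rm(1)} At each point, either $|x_2|\geq|x_1|^2/2$ or $|\mu|\geq|x_1|^2/2$. This gives the bound $u\geq-C|x|^{-2\kappa}$ near $0$.

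{\rm(2)} The functions $u^s$ all have the same Monge--Amp\`ere measure. As $s\to\infty$, they converge to the homogeneous function $-(\sum_k|x_k|^4)^{-\kappa/4}$. As $s\to0$, they converge to $0$ in $L^1_{\rm loc}$.

{\rm(3)} The complex analogue of {\rm(\ref{ex})} is $\log(|z_2-z_1^2|^2+|z_2|^4)$. There the linear term only halves the Lelong number. Over $\mathbb H$ and $\mathbb O$, it halves the order of the pole in almost every direction, and the Lelong number drops to zero.
\end{rem}

\section{The residual mass of an exponentially integrable function}
Until the last step of the proof of Theorem \ref{log}, we take $n=2$.

\subsection{The tangential vector fields}
Write $\zeta=x_1'$ and $t=x_2''$. The map $x\mapsto(x_1,t,f)$ is a volume preserving diffeomorphism of $\K^2$ onto $\K\times\mathbb C^\perp\times\mathbb C$. For $y\in\K$, let $y\cdot\partial_2=\sum_by^b\partial/\partial x_2^b$, and define
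\[
X_a:=\frac{\partial}{\partial x_1^a}+(\zeta e_a)\cdot\partial_2,\qquad a=0,\dots,d-1 .
\]
By (\ref{norm}), left multiplication by $\zeta$ preserves $\mathbb C$ and $\mathbb C^\perp$. Hence
\begin{equation}\label{tang}
X_af=(\zeta e_a)'-\zeta e_a'=0 .
\end{equation}
In the coordinates $(x_1,t,f)$, we therefore have
\[
X_a=\frac{\partial}{\partial x_1^a}+(\zeta e_a'')\cdot\partial_t,\qquad \Delta_2=\Delta_t+\Delta_f .
\]
Put
\[
L:=\sum_aX_a^2,\qquad Tu:=\sum_{a,b}e_b\bar e_a\,X_a\frac{\partial u}{\partial x_2^b}.
\]

\begin{lem}\label{frame}
For a real $C^2$ function $u$ and $\eta\in\K$, we have at every point
\begin{equation}\label{lap}
\Delta^{(\zeta+\eta)}u=Lu+2\langle\eta,Tu\rangle+|\eta|^2\Delta_2u,
\end{equation}
and
\begin{equation}\label{det2}
\det H(u)=Lu\,\Delta_2u-|Tu|^2 .
\end{equation}
\end{lem}
\begin{proof}
Fix $\eta$ and let $Y_a=X_a+(\eta e_a)\cdot\partial_2$. The second order part of $\sum_aY_a^2$ is $\Delta^{(\zeta+\eta)}$. Its first order part is $(\sum_ae_a'e_a)\cdot\partial_2=(1+e_1^2)\cdot\partial_2=0$. On the other hand, $X_a$ commutes with all derivatives in $x_2$. Expanding the squares and using (\ref{norm}), we see that $\sum_aY_a^2u$ is the right hand side of (\ref{lap}).

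Comparison of (\ref{lap}) with (\ref{line}) gives
\[
Tu=u_{\bar21}+\zeta\Delta_2u,\qquad Lu=\Delta_1u+2\langle\zeta,u_{\bar21}\rangle+|\zeta|^2\Delta_2u .
\]
Now (\ref{det2}) follows from (\ref{det}).
\end{proof}

We identify $\Sigma=\{f=0\}$ with $\K\times\mathbb C^\perp$. It is a Lie group under the product
\[
(y,t)(\tilde y,\tilde t)=(y+\tilde y,\ t+\tilde t+y'\tilde y''),
\]
and the fields $X_a$ are left invariant. Since $[X_0,X_a]=e_a\cdot\partial_t$ for $a\geq2$, this group is stratified of step two, and $L$ is a sub-Laplacian on it. The dilations are $(y,t)\mapsto(sy,s^2t)$, and the homogeneous dimension is
\[
N=d+2(d-2).
\]

\begin{prop}[{Folland \cite[Theorem 2.1]{Fo}; see also \cite[Section 5.3]{BLU}}]\label{fol}
A sub-Laplacian $L$ on a stratified group of homogeneous dimension $N>2$ has a fundamental solution $G$, with $LG=-\delta_0$, which is smooth and positive away from $0$ and homogeneous of degree $2-N$.
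\end{prop}

We regard $G$ and $\rho:=G^{-1/(N-2)}$ as functions on $\K^2$ which are independent of the coordinate $f$. Then $\rho$ is comparable to $|x_1|+|t|^{1/2}$, and it is smooth where it is positive.

\subsection{Construction of the function}
\begin{lem}\label{logf}
The function $v=\log|f|$ is PSH on $\K^2$. For $\chi\in C_c^\infty(\K^2)$,
\begin{equation}\label{Dv}
D(\chi,v_j)=\frac12\,L\chi\cdot\Delta_fv_j .
\end{equation}
Here $\Delta_fv_j$ is the product of ${\rm d}x_1{\rm d}t$ with the uniform measure of mass $2\pi$ on the circle $|f|=e^{-j}$.
\end{lem}
\begin{proof}
If $\varphi$ is a smooth function on $\mathbb C$, then $L(\varphi\circ f)=0$ and $T(\varphi\circ f)=0$ by (\ref{tang}). By (\ref{lap}), $\varphi\circ f$ is PSH when $\varphi$ is subharmonic. Polarizing (\ref{det2}), we get $D(\chi,\varphi\circ f)=\frac12L\chi\,(\Delta\varphi)\circ f\,{\rm d}V$. Now take for $\varphi$ the standard regularizations of $\max(\log|\cdot|,-j)$ and pass to the limit. Finally, $v$ is the decreasing limit of the $v_j$.
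\end{proof}

Fix $A>0$, put $k=2N+4$, and define
\begin{equation}\label{b}
b:=-AG+|x_1|^2+|f|^2\rho^{-k}.
\end{equation}
For $0<\rho_0<1$, let
\[
\Omega=\{\rho<\rho_0\},\qquad W=\{x\in\Omega:\ |f|<\rho^k\}.
\]
In the rest of this section, constants may depend on $A$.

\begin{lem}\label{bpsh}
If $\rho_0$ is small enough, then $b$ is PSH on $W$, and
\begin{equation}\label{thin}
W\cap\{b\geq v\}\subset W\cap\left\{|f|\leq Ce^{-A\rho^{2-N}}\right\}\subset\left\{|f|\leq\rho^k/2\right\}.
\end{equation}
\end{lem}
\begin{proof}
Each $X_a$ lowers the degree of homogeneity by $1$, and each derivative in $t$ lowers it by $2$. So on $\{\rho>0\}$,
\[
LG=0,\qquad TG=O(\rho^{-N-1}),\qquad \Delta_2G=O(\rho^{-N-2}).
\]
Next, $L|x_1|^2=2d$, while $T$ and $\Delta_2$ annihilate $|x_1|^2$. For the last term $w=|f|^2\rho^{-k}$ in (\ref{b}), we use (\ref{tang}) and $|f|<\rho^k$ to get on $W$
\begin{align*}
Lw&=O(|f|^2\rho^{-k-2})=O(\rho^{k-2}),\\
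Tw&=O(|f|\rho^{-k-1}+|f|^2\rho^{-k-3})=O(\rho^{-1}),\\
\Delta_2w&=4\rho^{-k}+O(|f|^2\rho^{-k-4})=4\rho^{-k}+O(\rho^{k-4}).
\end{align*}
Thus, for small $\rho_0$, we have on $W$
\[
Lb\geq1,\qquad \Delta_2b\geq\rho^{-2N-4},\qquad |Tb|^2\leq C\rho^{-2N-2}\leq Lb\,\Delta_2b .
\]
So $b$ is PSH on $W$ by (\ref{lap}).

Since $b\leq-A\rho^{2-N}+\log C$ on $W$, the first inclusion in (\ref{thin}) holds. The second holds after decreasing $\rho_0$.
\end{proof}

The open sets $W$ and $\Omega\cap\{|f|>\rho^k/2\}$ cover $\Omega\setminus\{0\}$, and $b<v$ on their intersection. Hence
\begin{equation}\label{u2}
u:=\begin{cases}\max(v,b)&\text{on } W,\\ v&\text{on }\Omega\setminus W\end{cases}
\end{equation}
is finite, continuous and PSH on $\Omega\setminus\{0\}$. It tends to $-\infty$ at $0$. So $u$ is PSH on $\Omega$ with an isolated pole, and $u\geq\log|f|$.

\subsection{Computation of the residual mass}
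\begin{prop}\label{mass}
The function {\rm(\ref{u2})} satisfies $\tau(u)=\pi A$.
\end{prop}
\begin{proof}
Take $\chi\in C_c^\infty(\K^2)$ with $0\leq\chi\leq1$ and $\chi=1$ near $0$. For small $s>0$, let $\chi_s(x)=\chi(x_1/s,x_2/s^2)$. Then
\[
\tau(u)=\lim_{s\to0}\int\chi_s\MA(u).
\]
Fix $s$, and let $j$ be so large that $u>-j$ near ${\rm supp}\,{\rm d}\chi_s$. By (\ref{ibp}),
\[
\int v_j\,D(\chi_s,u)=\int\chi_s\,D(v_j,u_j)=\int u\,D(\chi_s,v_j).
\]
Together with (\ref{flux}), this gives
\begin{equation}\label{split}
\int\chi_s\MA(u)=\int u\,D(\chi_s,v_j)+\int(u-v_j)\,D(\chi_s,u).
\end{equation}

Consider the first term on the right. The function $uL\chi_s$ is continuous with compact support, and $u=-AG+|x_1|^2$ on $\Sigma\cap\Omega\setminus\{0\}$. By (\ref{Dv}) and Proposition \ref{fol}, this term converges as $j\to\infty$ to
\begin{equation}\label{first}
\pi\int_\Sigma(-AG+|x_1|^2)\,L\chi_s\,{\rm d}x_1{\rm d}t=\pi A+2\pi d\int_\Sigma\chi_s\,{\rm d}x_1{\rm d}t=\pi A+O(s^N).
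\end{equation}

Now consider the second term. On ${\rm supp}\,{\rm d}\chi_s$, the continuous function $u-v_j$ vanishes outside the open set $W'=W\cap\{b>v\}$. On $W'$ we have $u=b$, and on $W'\cap{\rm supp}\,{\rm d}\chi_s$ we have $0\leq u-v_j\leq b-v$.

On ${\rm supp}\,{\rm d}\chi_s$, the quantity $\rho+|f|^{1/2}$ is comparable to $s$. Since $|f|<\rho^k$ on $W$, the function $\rho$ itself is comparable to $s$ on $W'\cap{\rm supp}\,{\rm d}\chi_s$. So the density of $D(\chi_s,b)$ is bounded there by $Cs^{-l}$, for some fixed $l$. Also $b\leq\log R$ there, where $R=C\exp(-cs^{2-N})$ and $c>0$. Integrating first in $f$, we obtain
\begin{equation}\label{second}
\left|\int(u-v_j)\,D(\chi_s,u)\right|\leq Cs^{-l}\int_{|f|<R}\log\frac{R}{|f|}\,{\rm d}f\leq Cs^{-l}R^2,
\end{equation}
uniformly in $j$. The right hand side tends to $0$ with $s$. The proposition follows from (\ref{split})--(\ref{second}) by letting first $j\to\infty$ and then $s\to0$.
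\end{proof}

\noindent{\it Proof of Theorem \ref{log}.}
For $n=2$, take the function (\ref{u2}) with $A=M/\pi$. Then $\tau(u)=M$ by Proposition \ref{mass}. Since $f$ is a coordinate, $e^{-\alpha u}\leq|f|^{-\alpha}$ is locally integrable for $0<\alpha<2$. The restriction of $f$ to a line through $0$ is $(my)'-\frac12(y')^2$ or $y'$, and so it is a nonzero polynomial. Hence the mean of $-u$ over the ball of radius $s$, in $\K^2$ or in any line through $0$, is $O(\log(1/s))$. Since $\kappa>0$, all these Lelong numbers vanish.

Now let $\K=\mathbb H$ and $n\geq3$. Restrict the function $u$ just constructed to a ball which is relatively compact in $\Omega$. Let $\beta(y)=-|y|^{-2}$ for $y=(x_3,\dots,x_n)\in\mathbb H^{n-2}$. It is subharmonic on every real affine $4$-plane, so it is PSH. The measure $\MA(\beta)$ is dilation invariant by (\ref{scale}), and is nonzero by Lemma \ref{basic} (3). (If $n=3$, it is just $\Delta\beta$.) Hence $\tau(\beta)>0$.

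The function $U=\max(u,\beta)$ is PSH near $0\in\mathbb H^n$, has an isolated pole, and satisfies $U\geq\log|f|$. For large $j$, consider the compact sets
\[
E_j=\{U\leq-j/2\},\qquad F_j=\{U\leq-j\}=\{u\leq-j\}\times\{\beta\leq-j\},
\]
and the PSH function $w=\frac13(u_j+\beta_j)-\frac j4$. On $\partial E_j$ we have $w\leq-\frac7{12}j<U$, and on $F_j$ we have $w=-\frac{11}{12}j>U$. Apply Lemma \ref{basic} (2) to the function which equals $\max(U,w)$ on $E_j$ and $U$ elsewhere. Since the Hessian of $w$ is block diagonal, we get
\begin{align*}
\MA(U)(E_j)\geq\MA(w)(F_j)&=3^{-n}\MA(u_j)(\{u\leq-j\})\cdot\MA(\beta_j)(\{\beta\leq-j\})\\
&\geq3^{-n}\tau(u)\,\tau(\beta),
\end{align*}
where the last step uses Lemma \ref{basic} (2) again. The sets $E_j$ decrease to $\{0\}$. So $\tau(U)\geq3^{-n}\pi A\,\tau(\beta)$, which is at least $M$ if $A$ is chosen large enough.\qed

\section{Poles with scale invariant growth}
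We need the following form of the Chern--Levine--Nirenberg inequality (cf. \cite{A1,A3,De}).

\begin{lem}\label{cln}
Let $E$ be a compact subset of an open set $\Omega\subset\K^n$. For every bounded continuous PSH function $v$ on $\Omega$,
\[
\int_ED(|x|^2,v,\dots,v)\leq C(E,\Omega)\,\|v\|_{L^\infty(\Omega)}^{n-2}\,\|v\|_{L^1(\Omega)} .
\]
\end{lem}
\begin{proof}
Let $D_p$ be the mixed measure with $p$ arguments equal to $v$ and $n-p$ arguments equal to $|x|^2$. For a nonnegative $\chi\in C_c^\infty(\Omega)$, (\ref{ibp}) and (\ref{dom}) give
\[
\int\chi\,D_p\leq C\int_{{\rm supp}\,\chi}|v|\,D_{p-1}.
\]
Apply this for $p=n-1,\dots,1$ with nested cut-off functions. Bound $|v|$ by its supremum at every step except the last one, where $D_0$ is a multiple of ${\rm d}V$.
\end{proof}

\noindent{\it Proof of Theorem \ref{pos}.}
Fix $\chi\in C_c^\infty(B_{3/4})$ with $\chi\geq0$ and $\chi=1$ on $B_{1/2}$. Let $\Omega=B_1\setminus\overline B_{1/4}$. For small $s$, we use (\ref{scale}), (\ref{flux}), (\ref{dom}) and Lemma \ref{cln} to get
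\[
\tau(u)\leq\int\chi\,\MA(u^s)=\int u^s\,D(\chi,u^s,\dots,u^s)\leq C\,\|u^s\|_{L^\infty(\Omega)}^{n-1}\,\|u^s\|_{L^1(B_1)} .
\]
Since $\limsup_{s\to0}\|u^s\|_{L^\infty(\Omega)}\leq4^\kappa\lambda$, the inequality follows from (\ref{L1}).

Suppose now that $u$ is radial on each line through $0$. For a unit vector $\theta$, the function $u(r\theta)$ is then a convex increasing function of $-r^{-\kappa}$. Fix $r_0>0$ such that $u$ is defined near $\overline B_{2r_0}$. By convexity, for $0<r<r_0$,
\[
u(r\theta)\geq u(r_0\theta)-\frac{u(2r_0\theta)-u(r_0\theta)}{r_0^{-\kappa}-(2r_0)^{-\kappa}}\left(r^{-\kappa}-r_0^{-\kappa}\right).
\]
The function $u$ is bounded on the spheres of radii $r_0$ and $2r_0$. So $u\geq-C|x|^{-\kappa}$ near $0$, and $\lambda$ is finite.\qed

\end{document}
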